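\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\bl}{\hfill\rule{2mm}{2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\noindent}
\newcommand{\Sc}{\mathrm{Scal}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]

\begin{document}

\title{Optimal $L^p$-Riemannian Gagliardo-Nirenberg inequalities for $p>2$\\ and isoperimetry under scalar curvature pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule \vspace{0.2cm}

\n {\bf Abstract}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$. We show that the Gagliardo-Nirenberg inequality
\[
\left(\int_M|u|^r dv_g\right)^{\frac{p}{r\theta}}\le\left(A\int_M|\nabla u|^p dv_g+B\int_M|u|^p dv_g\right)\left(\int_M|u|^q dv_g\right)^{\frac{p(1-\theta)}{\theta q}}
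\]
holds with the Euclidean best constant $A$, for every $p>1$ and all admissible $q$ and $r$, as soon as $\Sc_g\le-\delta|\Rm_g|^2$ for some $\delta>0$. For $2<p\le4$ we determine all manifolds on which it holds. For $p>4$ we give a weaker pinching condition, whose exponent is sharp when $n\ge4$. The main tool is a borderline version of Druet's isoperimetric comparison theorem. In particular, the Cartan-Hadamard inequality for small volumes only requires a non-strict upper bound on the Ricci curvature if $n=3$, and on the $(n-2)$-th intermediate Ricci curvature in general.

\vspace{0.5cm} \hrule \vspace{0.2cm}

\section{Introduction and the main results}

A Sobolev-type inequality on a closed manifold cannot have a smaller leading constant than its Euclidean model. Whether the Euclidean constant is itself admissible, once a lower order term is added, is the first question of the $AB$ program, see \cite{H} and \cite{DH}. If the gradient is measured in $L^p$ with $p\le2$, the answer does not depend on the metric. If $p>2$, it may. The purpose of this work is to find the curvature conditions that govern the range $p>2$ for the whole Gagliardo-Nirenberg family.

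Let $n\ge2$ and $1<p<\infty$. Set $p^*=\frac{np}{n-p}$ if $p<n$ and $p^*=\infty$ otherwise. For $1\le q<r\le p^*$ with $r<\infty$, define $\theta\in(0,1]$ and the functional $G$ by
\[
\frac1r=\theta\left(\frac1p-\frac1n\right)+\frac{1-\theta}{q},\qquad G(u)=\|u\|_r^{\frac p\theta}\,\|u\|_q^{-\frac{p(1-\theta)}{\theta}} .
\]
We denote by $A(p,q,r)$ the best constant in the Euclidean inequality
\begin{equation}\label{gn}
G(u)\le A(p,q,r)\int_{\R^n}|\nabla u|^p dx .
\end{equation}
Its value is known only in special cases, such as the Sobolev inequality $r=p^*$ (\cite{Au}, \cite{Ta}) and the family of Del Pino and Dolbeault \cite{DPDo}. We will not need it.

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n$. Consider the inequality
\begin{gather}\label{AB}
G(u)\le A\int_M|\nabla u|^p dv_g+B\int_M|u|^p dv_g\qquad\mbox{for all } u\in H^{1,p}(M)\setminus\{0\}.\tag{$I_{p,q,r}(A,B)$}
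\end{gather}
Test functions concentrating at a point force $A\ge A(p,q,r)$. We say that the {\it optimal inequality is valid} if \ref{AB} holds with $A=A(p,q,r)$ and some $B\in\R$.

For $p\le2$, the optimal Sobolev inequality is valid on every closed manifold by the works of Hebey and Vaugon \cite{HV}, Aubin and Li \cite{AuLi} and Druet \cite{D2}. This was extended to Gagliardo-Nirenberg inequalities by Humbert \cite{Hu}, Brouttelande \cite{Bro} and Ceccon and Montenegro \cite{CM}. For $p>2$, positive scalar curvature at a single point is an obstruction in certain ranges of parameters, see \cite{D1} and \cite{CM}. The later works \cite{CM2} and \cite{CD} reach $p>2$ by passing to a weaker inequality, with lower powers of the norms. On the positive side, the optimal Sobolev inequality is valid for all $p<n$ if $\Sc_g<0$ (Druet \cite{D3}), and under nonpositive sectional curvature in the dimensions where the Cartan-Hadamard conjecture holds (Aubin, Druet and Hebey \cite{ADH}).

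These positive results are tied to isoperimetric comparison. Let $I_M(v)$ be the least perimeter of a subset of $M$ of volume $v$, and let $I_\kappa$ be the same function for the simply connected space form of curvature $\kappa$. One has $I_M\ge I_\kappa$ for small volumes if the sectional curvature is less than $\kappa$ (Morgan and Johnson \cite{MJ}), and even if $\Sc_g<n(n-1)\kappa$ (Druet \cite{D4}, see also Nardulli \cite{Na}). The non-strict case is of a different nature. The bound $\Sc_g\le n(n-1)\kappa$ is necessary but not sufficient: by Cheng \cite{Ch}, a scalar-flat open set which satisfies the Euclidean isoperimetric inequality is flat. Under a non-strict bound $\kappa\le0$ on all sectional curvatures, the comparison is the generalized Cartan-Hadamard conjecture. It was settled in 2026, for small volumes under a lower Ricci bound in \cite{ADNR} and in general in \cite{OAI}; see also \cite{GS1}. We will see that for small volumes the scalar curvature suffices, provided that it dominates the square of the curvature tensor.

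Besides $p$, one more number enters our statements. It measures the decay of the energy of Euclidean extremals at infinity:
\[
\sigma=\begin{cases}\infty&\mbox{if } r<p^*\mbox{ and } q\le p,\\[2pt]
\max\left\{\frac{pq}{q-p}-n,\ \frac{n-p}{p-1}\right\}&\mbox{if } r<p^*\mbox{ and } q>p,\\[4pt]
\frac{n-p}{p-1}&\mbox{if } r=p^*.\end{cases}
\]
For $s>2$ we also put $m(s)=\frac{4(s-1)}{s-2}$. This function decreases from $\infty$ to $4$.

\begin{teor}\label{t1}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and let $p,q,r$ be as above.
\begin{itemize}
\item[(i)] If $p\le2$ or $\sigma<2$, the optimal inequality is valid.
\item[(ii)] If $p>2$ and $\sigma\ge2$, its validity implies $\Sc_g\le0$. If moreover $p\le4$ or $\sigma<4$, it is valid if and only if $\Sc_g\le0$.
\item[(iii)] If $\Sc_g\le-\delta|\Rm_g|^2$ for some $\delta>0$, it is valid for all $p,q,r$. If $\Sc_g\le-\delta|\Rm_g|^s$ for some $\delta>0$ and $s>2$, it is valid when $p\le m(s)$ or $\sigma<m(s)$.
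\item[(iv)] Let $n\ge4$. If $p>4$ and $\sigma\ge4$, it fails on every non-flat Ricci-flat closed manifold. For each $s>2$ there is a smooth metric on the torus $T^n$, with $\Sc_g\le-\delta|\Rm_g|^s$ for some $\delta>0$, on which it fails whenever $\min\{p,\sigma\}>m(s)$.
\end{itemize}
\end{teor}

Thus, for $q\le p$ and $r<p^*$, no condition is needed up to $p=2$, and the exact condition for $2<p\le4$ is $\Sc_g\le0$. For $p>4$ the relevant pinching is $\Sc_g\le-\delta|\Rm_g|^{2(p-2)/(p-4)}$. Part (i) contains the main theorem of \cite{CM}, with a short new proof. For $r=p^*$, part (i), the necessity in (ii) and the Ricci-flat obstruction essentially go back to \cite{D1}, \cite{D2}, \cite{AuLi} and \cite{DH}.

The geometric core of Theorem \ref{t1} is the next result, in which $\Rm_\kappa$ is the curvature tensor of constant curvature $\kappa$.

\begin{teor}\label{t2}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, let $\kappa\in\R$ and $W=\Rm_g-\Rm_\kappa$. There is $C=C(n)$ with the following property. If $\Omega$ is an isoperimetric region of sufficiently small volume $v=\omega_n\rho^n$, then
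\begin{equation}\label{iso}
I_M(v)\ge I_\kappa(v)-\rho\int_\Omega w\left(\Sc_g-n(n-1)\kappa+C\rho^2|W|^2\right)dv_g
\end{equation}
for some function $w:\Omega\to[0,1]$. Consequently, if
\begin{equation}\label{pin}
\Sc_g\le n(n-1)\kappa-\delta\,|\Rm_g-\Rm_\kappa|^2\qquad\mbox{for some }\delta>0,
\end{equation}
then $I_M(v)\ge I_\kappa(v)$ for all small $v$. Equality is attained only by geodesic balls of constant curvature $\kappa$.
\end{teor}

Here $\omega_n$ is the volume of the Euclidean unit ball. Condition (\ref{pin}) follows from Druet's strict inequality. It also holds in each of the following non-strict situations:
\begin{itemize}
\item[(a)] for some $1\le k\le n-2$, the sectional curvatures satisfy $\sum_{i=1}^kK(e_0,e_i)\le k\kappa$ for all orthonormal $e_0,\dots,e_k$;
\item[(b)] $\mathrm{Ric}_g\le(n-1)\kappa\,g$, and either $n\le3$ or $g$ is locally conformally flat;
\item[(c)] $\kappa=0$ and $g$ is K\"ahler with nonpositive holomorphic sectional curvature.
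\end{itemize}
Indeed, in each case $W$ lies in a closed cone on which the scalar curvature is nonpositive, being an average of nonpositive quantities. If it vanishes, all these quantities vanish, and they determine $W$. By compactness, $\Sc_g-n(n-1)\kappa\le-c|W|\le-\delta|W|^2$. For $\kappa=0$, all optimal inequalities are therefore valid in cases (a)--(c). For $n\ge4$, the examples in Theorem \ref{t1}(iv) show that one cannot take $k=n-1$ in (a), nor replace the exponent $2$ in (\ref{pin}) by a larger one.

Under (\ref{pin}) the scalar curvature may vanish to any order, even infinite, so no finite expansion of $I_M$ can prove Theorem \ref{t2}. We use an exact formula instead. A Thom form in the sense of Chern \cite{Che} and Mathai and Quillen \cite{MQ} is pulled back by the gradient of the solution of a Neumann problem, as in Cabr\'e's proof of the Euclidean inequality \cite{Ca}. The Gauss-Bonnet-Chern formula was applied to small isoperimetric regions in \cite{MJ}. Ghomi and Stavroulakis \cite{GS2} recently combined the same Thom forms with Cabr\'e's method under nonpositive sectional curvature. The new points here are a weight and a quasilinear Neumann problem fitted to the model space, and the fact that all curvature terms can then be absorbed by the scalar curvature, which carries the same weight. We pass to Theorem \ref{t1} by symmetrization, following Aubin \cite{Au} (see also \cite{MNQ}). A truncation lemma takes the place of the blow-up analysis and the distance lemma of \cite{D2} and \cite{CM}.

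For $p>4$ and $\sigma\ge4$, our pinching conditions are sufficient, and we do not claim that they are necessary on a given manifold. We also leave open the sharpness of $m(s)$ for $n=3$, and the borderline case $\sigma=m(s)<p$.

\section{Proof of Theorem \ref{t2}}

For an algebraic curvature tensor $R$, with $R_{ijij}$ the sectional curvatures, a matrix $S$ and $0\le k\le n/2$, put
\[
P_k(R,S)=\frac{1}{4^kk!\,(n-2k)!}\sum_{i,j}\mathrm{sgn}(i)\,\mathrm{sgn}(j)\prod_{l=1}^kR_{i_{2l-1}i_{2l}j_{2l-1}j_{2l}}\prod_{l=2k+1}^nS_{i_lj_l},
\]
where $i$ and $j$ run over the permutations of $1,\dots,n$. These polynomials are $O(n)$-invariant. Moreover, $P_0=\det S$ and $P_1(R,\mathrm{Id})=\frac12\Sc(R)$. Given a continuous function $\varphi_0$ on $[0,1]$, we set $\varphi_k(t)=\frac12\int_t^1\varphi_{k-1}$ for $k\ge1$.

The proof has three steps. The first is a form of the Gauss-Bonnet-Chern theorem, compare \cite[Section 2]{GS2}.\\

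\n {\bf First step:} Let $\Omega$ be a Riemannian manifold diffeomorphic to a closed ball, with outer unit normal $\nu$. If $X$ is a smooth vector field with $\langle X,\nu\rangle\ge1$ on $\partial\Omega$, then
\begin{equation}\label{gb}
\int_{\{|X|<1\}}\sum_k\varphi_k(|X|^2)\,P_k(\Rm,\nabla X)\,dv=\int_{\{x\in\R^n:\,|x|<1\}}\varphi_0(|x|^2)\,dx .
\end{equation}

\n {\bf Proof of the first step:} By dominated convergence, we may assume that $\varphi_0$ is smooth and vanishes near $1$. We extend all $\varphi_k$ by zero. Take a local oriented orthonormal frame $e_i$, with connection forms $\omega_{ij}$, curvature forms $\mathcal R_{ij}$ and fiber coordinates $x_i$ on $T\Omega$. Let $\eta_i=dx_i+\sum_j\omega_{ij}x_j$ and
\[
\Theta_k=\frac1{2^kk!\,(n-2k)!}\sum_i\mathrm{sgn}(i)\,\mathcal R_{i_1i_2}\wedge\dots\wedge\mathcal R_{i_{2k-1}i_{2k}}\wedge\eta_{i_{2k+1}}\wedge\dots\wedge\eta_{i_n},
\]
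with $\Theta_k=0$ if $2k>n$. These forms do not depend on the frame, and $X^*\Theta_k=P_k(\Rm,\nabla X)\,dv$. We claim that
\begin{equation}\label{dth}
d|x|^2\wedge\Theta_0=0,\qquad d\Theta_k=\tfrac12\,d|x|^2\wedge\Theta_{k+1}.
\end{equation}
Compute at a point where $x=|x|e_n$. There $\frac12d|x|^2=|x|\eta_n$, which gives the first identity. The covariant exterior derivative of $\eta_i$ is $|x|\mathcal R_{in}$, and that of $\mathcal R_{ij}$ is zero. The terms of $d\Theta_k$ in which $n$ is an index of one of the original curvature factors cancel in pairs, because $\mathcal R_{an}\wedge\mathcal R_{bn}$ is symmetric in $a,b$. The other terms contain $\eta_n$ and add up to
\[
\frac{|x|}{2^kk!\,(n-2k-2)!}\ \eta_n\wedge\sum\mathrm{sgn}(I,a,n,J)\,\mathcal R_I\wedge\mathcal R_{an}\wedge\eta_J ,
\]
where $I$ and $J$ are multi-indices of lengths $2k$ and $n-2k-2$. This equals $|x|\eta_n\wedge\Theta_{k+1}$, since the index $n$ can occupy $2(k+1)$ places in the curvature factors of $\Theta_{k+1}$.

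By (\ref{dth}) and $\varphi_{k+1}'=-\frac12\varphi_k$, the form $\Theta=\sum_k\varphi_k(|x|^2)\Theta_k$ is closed. It vanishes for $|x|\ge1$. Identify $\Omega$ with the unit ball and let $Y$ be the position vector field. For large $\lambda$, every field on the segment from $X$ to $\lambda Y$ has length at least $1$ on $\partial\Omega$. So $\int X^*\Theta=\int(\lambda Y)^*\Theta$ by Stokes' theorem. As $\lambda\to\infty$, the last integral tends to the integral of $\Theta$ over the fiber at the center, which is the right-hand side of (\ref{gb}). \bl\\

Now let $\Omega\subset M$ be an isoperimetric region of volume $\omega_n\rho^n$. We use the following theorem (\cite[Theorem 2.2]{MJ}, \cite{Na}): for small $\rho$, the region $\Omega$ is bounded by a smooth graph $\{\exp_x(\rho(1+f(\xi))\xi):\xi\in T_xM,\ |\xi|=1\}$, and $\|f\|_{C^{2,1/2}}\to0$ as $\rho\to0$.

Replace $g$ by $\rho^{-2}g$ and $\kappa$ by $\rho^2\kappa$, keeping the notation. Then $\Omega$ is the closed unit ball of $\R^n$ with a smooth metric $g$. As $\rho\to0$, this metric tends to the Euclidean one in $C^{1,1/2}$, while $\kappa\to0$ and $\sup|W|\to0$. In the rest of this section $o(1)$ refers to this limit, and $C$ depends only on $n$.\\

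\n {\bf Second step:} For small $\rho$ there are $\tau=1+o(1)$, a smooth function $u$ on $\Omega$ and a continuous function $\varphi_0=1+o(1)$ on $[0,1]$ with the following properties. Here $X=\nabla u$, $h(t)=(\tau^2-\kappa t)^{1/2}$ and $H=(n-1)h(1)$.\\

\n (a) $\langle X,\nu\rangle=1$ on $\partial\Omega$, $|X|\le2$, and $\nabla X=h(|X|^2)\,\mathrm{Id}+E$, with $E$ symmetric, trace-free and $\sup|E|=o(1)$.\\

\n (b) $\sum_k\varphi_k(t)\,P_k(\Rm_\kappa,h(t)\,\mathrm{Id})=nh(t)-H$ for $0\le t\le1$.\\

\n (c) $\int_{|x|<1}\varphi_0(|x|^2)\,dx=|\partial\mathcal B|-H|\mathcal B|$, where $\mathcal B$ is the geodesic ball of the model space whose boundary has mean curvature $H$.\\

\n {\bf Proof of (a):} We solve for $(u,\tau)\in C^{2,1/2}(\Omega)\times\R$ the problem
\[
\mathrm{div}_g\nabla u=n\left(\tau^2-\kappa|\nabla u|^2\right)^{1/2}\ \mbox{in }\Omega,\qquad\partial_\nu u=1\ \mbox{on }\partial\Omega,\qquad u(0)=0 .
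\]
It depends smoothly on $(g,\kappa)\in C^{1,1/2}\times\R$. For the Euclidean metric and $\kappa=0$, it has the solution $u=|y|^2/2$, $\tau=1$. The linearization at this solution is
\[
(\dot u,\dot\tau)\mapsto(\mathrm{div}\nabla\dot u-n\dot\tau,\ \partial_\nu\dot u,\ \dot u(0)),
\]
an isomorphism onto $C^{0,1/2}(\Omega)\times C^{1,1/2}(\partial\Omega)\times\R$. The implicit function theorem and elliptic regularity give (a). \bl\\

\n {\bf Proof of (b):} This is a linear integral equation for $\varphi_0$. The coefficient of $\varphi_0$ is $h^n=1+o(1)$, that of $\varphi_k$ is $O(|\kappa|)$ for $k\ge1$, and the right-hand side is $1+o(1)$. A Neumann series in $C[0,1]$ solves it. \bl\\

\n {\bf Proof of (c):} Let $\mathrm{sn}''+\kappa\,\mathrm{sn}=0$, $\mathrm{sn}(0)=0$, $\mathrm{sn}'(0)=1$. Choose $d_0=1+o(1)$ with $\tau\,\mathrm{sn}(d_0)=1$. Let $\mathcal B$ be the model ball of radius $d_0$ and $d$ the distance to its center. The field $X_0=\tau\,\mathrm{sn}(d)\nabla d$ has length less than $1$ inside $\mathcal B$ and equals $\nu$ on $\partial\mathcal B$. Moreover,
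\[
\nabla X_0=\tau\,\mathrm{sn}'(d)\,\mathrm{Id}=h(|X_0|^2)\,\mathrm{Id}.
\]
In particular, $\partial\mathcal B$ has mean curvature $H$. By (b), the integrand in (\ref{gb}) for $X_0$ is $\mathrm{div}X_0-H$. The divergence theorem gives (c). \bl\\

\n {\bf Third step:} On the set $\{|X|<1\}$ there is a function $0<w\le1$ such that
\begin{equation}\label{pt}
\sum_k\varphi_k(|X|^2)P_k(\Rm_g,\nabla X)\le\mathrm{div}X-H-\tfrac1{16}|E|^2+w\left(\Sc(W)+C|W|^2\right).
\end{equation}

\n {\bf Proof of the third step:} Since $\varphi_0=1+o(1)$, we have $0<\varphi_1\le1$ and $0\le\varphi_k\le C\varphi_1$ on $[0,1)$ for $k\ge2$. We expand $P_k(\Rm_\kappa+W,h\,\mathrm{Id}+E)$ at $W=0$, $E=0$. By $O(n)$-invariance, the term linear in $E$ is a multiple of $\mathrm{tr}\,E=0$, and the term linear in $W$ is a multiple of $\Sc(W)$. Hence
\[
P_0=h^n-\tfrac12h^{n-2}|E|^2+O(|E|^3),
\]
and, for $k\ge1$,
\[
P_k=P_k(\Rm_\kappa,h\,\mathrm{Id})+b_k\,\Sc(W)+O\left(|\kappa||E|^2+|W||E|+|W|^2\right),
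\]
where $b_1=\frac12h^{n-2}$ and $b_k=O(|\kappa|)$ for $k\ge2$. Put
\[
w=\sum_{k\ge1}b_k\varphi_k=\left(\tfrac12+o(1)\right)\varphi_1 .
\]
By (b) of the second step and $\mathrm{div}X=nh$, the left-hand side of (\ref{pt}) is at most
\[
\mathrm{div}X-H-\tfrac18|E|^2+w\,\Sc(W)+Cw\left(|W||E|+|W|^2\right).
\]
Finally, $Cw|W||E|\le\frac1{16}|E|^2+4C^2w|W|^2$. \bl\\

\n {\bf Final conclusions:} Set $w=0$ where $|X|\ge1$. On all of $\Omega$ we have $\mathrm{div}X-H=1+o(1)>0$. Integrating (\ref{pt}) and using (\ref{gb}) and (c), we obtain
\begin{equation}\label{fin}
|\partial\mathcal B|-H|\mathcal B|\le|\partial\Omega|-H|\Omega|+\int_\Omega w\left(\Sc(W)+C|W|^2\right)dv_g .
\end{equation}
The function $I_\kappa$ is strictly concave, with $I_\kappa(|\mathcal B|)=|\partial\mathcal B|$ and $I_\kappa'(|\mathcal B|)=H$. So
\[
I_\kappa(|\Omega|)\le|\partial\mathcal B|+H(|\Omega|-|\mathcal B|).
\]
Combining this with (\ref{fin}) and scaling back, we get (\ref{iso}). Under (\ref{pin}), the integrand in (\ref{iso}) is nonpositive as soon as $C\rho^2<\delta$.

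Suppose that equality holds in this case, and return to the rescaled metric. Then $|\Omega|=|\mathcal B|$, the set $\{|X|\ge1\}$ is null, and $W=0$ and $E=0$ on its complement, hence on $\Omega$. The function $u$ has an interior minimum $x_0$. Integrating $\nabla X=h(|X|^2)\,\mathrm{Id}$ along geodesics from $x_0$ gives $|X|=\tau\,\mathrm{sn}(d(x_0,\cdot))$ along them. These geodesics cannot reach $\partial\Omega$ before time $d_0$. So $\Omega$ contains the ball $B(x_0,d_0)$, which is isometric to $\mathcal B$, and the two sets coincide because their volumes agree. \bl

\section{Proof of Theorem \ref{t1}}

In this section $A=A(p,q,r)$, and $B_t$ is the Euclidean ball of radius $t$ centered at $0$. Integrals without a domain are over $\R^n$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $\F$ be the set of nonzero, nonnegative, radial, nonincreasing functions $f\in L^r(\R^n)$ with $\nabla f\in L^p$, and with $f\in L^q$ if $r<p^*$. We write $f(t)$ for the value at $|x|=t$, and
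\[
\D(f)=\int|\nabla f|^p-A^{-1}G(f)\ge0 .
\]
The substitution $f\mapsto\lambda f(\cdot/\varepsilon)$ multiplies both terms of $\D$ by $\lambda^p\varepsilon^{n-p}$. We attach a scale $\varepsilon=\varepsilon(f)$ to $f$ as follows. If $r<p^*$, define $\varepsilon$ and $\Lambda$ by
\[
\int f^q=\Lambda^q\varepsilon^n,\qquad\int f^r=\Lambda^r\varepsilon^n,\qquad\mbox{so that }G(f)=\Lambda^p\varepsilon^{n-p}.
\]
If $r=p^*$, define $\varepsilon$ by $\int_{|x|>\varepsilon}f^r=a_0\int f^r$, with a small constant $a_0$ fixed below.

The truncation $f_t$ equals $f$ on $B_t$ and $\min\{f,f(t)(2-|x|/t)_+\}$ outside. It is supported in $\overline B_{2t}$ and satisfies
\begin{equation}\label{tr}
|\nabla f_t|^p\le|\nabla f|^p+t^{-p}f(t)^p\ \mbox{ on }B_{2t},\qquad\int|\nabla f_t|^p\le\int_{B_{2t}}|\nabla f|^p+Ct^{n-p}f(t)^p .
\end{equation}

The first two steps are weighted improvements of (\ref{gn}), and the third transfers them to $M$.\\

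\n {\bf First step:} There is $C>0$ such that every $f\in\F$ supported in $\overline B_1$ satisfies
\begin{equation}\label{dist}
\int|x|^p|\nabla f|^p\le C\left(\D(f)+\int f^p\right).
\end{equation}

The proof rests on the following lemma.

\begin{lema}\label{l1}
There is $T=T(n,p,q,r)$ such that, for $f\in\F$ and $t\ge T\varepsilon(f)$,
\begin{equation}\label{tail}
\int_{|x|>2t}|\nabla f|^p\le2\D(f)+Ct^{n-p}f(t)^p .
\end{equation}
If $r<p^*$, then also $G(f_t)\ge G(f)$, and this does not require $\nabla f\in L^p$.
\end{lema}

\n {\bf Proof of Lemma \ref{l1}.} Let $r<p^*$ and normalize $\Lambda=\varepsilon=1$. Put $a=\int(f^r-f_t^r)$ and $b=\int(f^q-f_t^q)<1$. We have
\[
f^r-f_t^r\le\frac rqf^{r-q}(f^q-f_t^q),\qquad f(t)\le(\omega_nt^n)^{-1/q}.
\]
So, for $T$ large, $a\le\vartheta b$ with $\vartheta=\min\{1,r(1-\theta)/q\}>0$. By Bernoulli's inequality,
\[
G(f_t)^{\frac{r\theta}p}=(1-a)(1-b)^{-\frac{r(1-\theta)}q}\ge(1-\vartheta b)(1-b)^{-\vartheta}\ge1 .
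\]
Now (\ref{tail}) follows from (\ref{gn}) applied to $f_t$ and from (\ref{tr}).

Let $r=p^*$, take $T=1$ and normalize $\int f^r=1$. Put $a=\int_{|x|>t}f^r\le a_0$ and $y=t^{n-p}f(t)^p$, and let $e$ be the left-hand side of (\ref{tail}). The Sobolev inequality for $\min\{f,f(2t)\}$ and the monotonicity of $f$ give $a^{p/r}\le C(e+y)$. Hence
\[
a\le Ca_0^{p/n}(e+y)\le\tfrac A2(e+y)
\]
if $a_0$ is small. Since $G(f_t)\ge1-a$, inequalities (\ref{gn}) and (\ref{tr}) yield $e\le\D(f)+a/A+Cy$. This proves (\ref{tail}). \bl\\

\n {\bf Proof of the first step:} Since $f$ is supported in $\overline B_1$, we have $\varepsilon\le C$; for $r<p^*$ this is H\"older's inequality. Multiply (\ref{tail}) by $t^{p-1}$ and integrate over $T\varepsilon<t<1$. This controls the part of the left-hand side of (\ref{dist}) where $|x|\ge4T\varepsilon$. Therefore
\[
\int|x|^p|\nabla f|^p\le C\left(\varepsilon^p\int|\nabla f|^p+\D(f)+\int f^p\right)\le C\left(\varepsilon^pG(f)+\D(f)+\int f^p\right).
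\]
If $G(f)\le\D(f)$, we are done. Otherwise we show that $\varepsilon^pG(f)\le C\int f^p$. This statement is scale invariant, so we may take $\varepsilon=1$ and $G(f)=1$, and then $\int|\nabla f|^p\le C$. We need $\int f^p\ge c$.

If $r\le p$, this follows by interpolating $L^r$ between $L^q$ and $L^p$. If $p<r<p^*$, it follows from (\ref{gn}) with $q$ replaced by $p$. If $r=p^*$, then $f\le C$ outside $B_1$, so that $a_0\le C\int f^p$. \bl\\

\n {\bf Second step:} If $\sigma<m<\infty$, there is $\beta>0$ such that every $f\in\F$ supported in $\overline B_1$ satisfies
\begin{equation}\label{slow}
G(f)\le A\int(1-\beta|x|^m)|\nabla f|^p .
\end{equation}

Let $\psi(t)=1-\beta t^m$, with $\beta\le\frac12$ so small that $\psi^{1/p}t^{n-1}$ is increasing on $[0,1]$. Let $J$ be the infimum of $\int\psi|\nabla f|^p/G(f)$ over nonzero radial $f\in H_0^{1,p}(B_1)$. We assume that $J<A^{-1}$ and look for a contradiction when $\beta$ is small. Note that $J\ge(2A)^{-1}$.

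We study this {\it weighted problem} together with the {\it Euclidean problem}, in which $p,q,r$ are arbitrary, $\psi=1$, the support is free and $J=A^{-1}$. A function with $\int U^r=1$, and $\int U^q=1$ if $r<p^*$, is called normalized. In the weighted problem, normalization turns $B_1$ into a ball $B_R$ and $\psi$ into $1-\beta(t/R)^m$. In the Euclidean problem we put $R=\infty$.

\begin{lema}\label{l2}
Both problems have a normalized minimizer $U\in\F$. With constants independent of $\beta$ and $R$:

\n (a) if $p<q<r<p^*$, then $|U'(t)|\le Ct^{-\gamma_1-1}$ for $0<t<R$, where $\gamma_1=\frac p{q-p}$;

\n (b) in the Euclidean problem, $t^{n-p}U(t)^p\le Ct^{-\sigma}$ for $t\ge1$, where $\sigma=\infty$ stands for any finite exponent.
\end{lema}

\n {\bf Proof of Lemma \ref{l2}.} Since $\psi^{1/p}t^{n-1}$ is increasing, symmetric decreasing rearrangement does not increase the energy. So there is a normalized minimizing sequence $f_j\in\F$, with radii $R_j$.

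Let $r<p^*$. The sequence is bounded in $L^{r_1}$ for some $r_1>r$, and $f_j\le C|x|^{-n/q}$. A subsequence therefore converges in $L^r$ to some $U$ with $\int U^r=1$ and $\int U^q\le1$. If $R_j\to\infty$ in the weighted problem, then $\int|\nabla U|^p\le J<A^{-1}$, contrary to (\ref{gn}). In all other cases $U$ is a normalized minimizer, by lower semicontinuity.

Let $r=p^*$. In the Euclidean problem $U$ is, up to scaling, the function $(1+t^{p/(p-1)})^{-(n-p)/p}$ of \cite{Au} and \cite{Ta}, which satisfies (b). In the weighted problem we keep $R=1$ and use the concentration-compactness lemma \cite{Li}. Radial functions can concentrate only at the origin, where $\psi=1$. If a mass $\mathfrak m$ concentrates there, then $J\ge J(1-\mathfrak m)^{p/r}+A^{-1}\mathfrak m^{p/r}$. Hence $\mathfrak m=0$ and $J$ is attained.

Put $\Phi=\psi t^{n-1}|U'|^{p-1}$, $\mu=J/\theta$ and $\lambda=J(1-\theta)/\theta$. The Euler-Lagrange equation reads
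\begin{equation}\label{el}
\Phi'=t^{n-1}\left(\mu U^{r-1}-\lambda U^{q-1}\right),\qquad\Phi(0)=0 .
\end{equation}
It holds where $U>0$, and on all of $(0,R)$ if $q>1$ or $r=p^*$. It implies that
\begin{equation}\label{ham}
\mathcal H=\frac{p-1}p\psi|U'|^p+\frac\mu rU^r-\frac\lambda qU^q\quad\mbox{satisfies}\quad\mathcal H'=-\left(\frac{(n-1)\psi}t+\frac{\psi'}p\right)|U'|^p\le0 .
\end{equation}
Since $U$ tends to $0$ at the end of its interval of positivity, $\mathcal H\ge0$.

Assume again $r<p^*$. As $U\le Ct^{-n/q}$, there is $t_0=t_0(n,p,q,r)$ such that $U\le1$ and $\mu U^{r-q}\le\lambda/2$ for $t\ge t_0$. In this range $\Phi$ is nonincreasing and, because $\mathcal H\ge0$,
\[
|U'|^p\ge cU^q .
\]
If $q\le p$, then $U$ decays at least exponentially, which proves (b).

If $q>p$, integration gives $U\le C(t-t_0)^{-\gamma_1}$. The monotonicity of $\Phi$ then gives
\[
|U'(t)|\le CU(t/2)/t\le Ct^{-\gamma_1-1}\qquad\mbox{for }t\ge4t_0 .
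\]
For $t\le4t_0$, equation (\ref{el}) and H\"older's inequality give $\Phi\le Ct^{n/r}$. This implies (a) in that range too, since $q<r<p^*$ yields
\[
\frac{n-1-n/r}{p-1}<\frac np<\gamma_1+1 .
\]
Finally, $\Phi$ is bounded, so $|U'|\le Ct^{-\frac{n-1}{p-1}}$. Thus $U\le Ct^{-\gamma}$ with $\gamma=\max\{\gamma_1,\frac{n-p}{p-1}\}$. This is (b), because $\sigma=p(\gamma+1)-n$. \bl\\

\n {\bf Proof of the second step:} Since $\sigma<\infty$, either $r=p^*$ or $q>p$. Choose $\gamma'$ with $\sigma<p(\gamma'+1)-n<m$. Then $k=(p-1)\gamma'-(n-p)$ is positive, and $\gamma'>\gamma_1$ if $r<p^*$. We claim that
\begin{equation}\label{harn}
|U'(t)|\le C|U'(R)|\,(R/t)^{\gamma'+1}\qquad\mbox{for }0<t<R .
\end{equation}
If $r=p^*$, then $\lambda=0$ and $\Phi$ is nondecreasing, so the claim is clear.

Let $r<p^*$, and take any $N>0$ with $N^{p-1}\ge R^k\Phi(R)$. Let $(t_1,R]$ be the largest interval on which $t^k\Phi(t)\le2N^{p-1}$. On this interval $|U'|\le CNt^{-\gamma'-1}$ and $U\le CNt^{-\gamma'}$. If $t_1>0$, then (\ref{el}) gives
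\[
2N^{p-1}=t_1^k\Phi(t_1)\le N^{p-1}+\lambda t_1^k\int_{t_1}^Rt^{n-1}U^{q-1}dt\le N^{p-1}\left(1+C\big(Nt_1^{\gamma_1-\gamma'}\big)^{q-p}\right).
\]
Here we used $n-\gamma'(q-1)=-k-(\gamma'-\gamma_1)(q-p)<0$. Hence $t_1^{\gamma'-\gamma_1}\le CN$. By Lemma \ref{l2}(a), the bound $|U'|\le CNt^{-\gamma'-1}$ then holds for $t\le t_1$ as well. Letting $N^{p-1}$ decrease to $R^k\Phi(R)$, we get (\ref{harn}).

Now integrate $(t^n\mathcal H)'$ over $(0,R)$, using (\ref{ham}). By the normalization and the definition of $\theta$, all terms cancel except the one containing $\psi'$. With (\ref{harn}) and the choice of $\gamma'$, this gives
\[
(p-1)(1-\beta)R^n|U'(R)|^p=\beta m\int_0^R(t/R)^m|U'|^pt^{n-1}dt\le C\beta R^n|U'(R)|^p .
\]
For small $\beta$ we conclude that $U'(R)=0$. Then $U=0$ by (\ref{harn}), a contradiction. \bl\\

\n {\bf Third step:} Let $0<m<\infty$, and suppose that
\begin{equation}\label{prof}
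I_M(v)\ge I_0(v)\left(1-Cv^{m/n}\right)\qquad\mbox{for small }v .
\end{equation}
If $p\le m$ or $\sigma<m$, then the optimal inequality is valid on $M$.\\

\n {\bf Proof of the third step:} If $p\le m$, we replace $m$ by $p$. By (\ref{dist}) or (\ref{slow}) and scaling, there is $\beta\in(0,1)$ such that, for all $\ell>0$ and all $f\in\F$ supported in $\overline B_{2\ell}$,
\begin{equation}\label{wt}
G(f)\le A\int\psi_\ell|\nabla f|^p+C\ell^{-p}\int f^p,\qquad\psi_\ell(t)=1-\beta\left(\frac t{2\ell}\right)^m .
\end{equation}
By (\ref{prof}), we can fix $\ell$ so small that $|B_{2\ell}|<|M|$ and $(I_M/I_0)^p(\omega_nt^n)\ge\psi_\ell(t)$ for $t\le2\ell$. From now on constants may depend on $M$ and $\ell$.

Let $u\in C^\infty(M)\setminus\{0\}$. Let $f$ be the symmetric decreasing rearrangement of $|u|$ on the Euclidean ball of volume $|M|$, extended by zero. It has the same Lebesgue norms as $u$. The P\'olya-Szeg\H{o} argument, based on the coarea formula and H\"older's inequality, gives
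\[
\int_{B_{2\ell}}\psi_\ell|\nabla f|^p\le\int_M|\nabla u|^pdv_g .
\]
Since $f(\ell)^p\le C\int f^p$, it follows from (\ref{tr}) and (\ref{wt}) that
\[
G(f_\ell)\le A\int_M|\nabla u|^pdv_g+C\int_M|u|^pdv_g .
\]
It remains to check that $G(f)\le G(f_\ell)+C\int f^p$.

If $r=p^*$, this holds because $G(f)\le G(f_\ell)+|M|^{p/r}f(\ell)^p$. If $r<p^*$ and $T\varepsilon(f)\le\ell$, it holds by Lemma \ref{l1}. In the remaining case $\varepsilon>\ell/T$, while $\varepsilon^n\le|M|$ by H\"older's inequality. So $\|f\|_q$, $\|f\|_r$ and $G(f)^{1/p}$ are all comparable to $\Lambda$. Moreover $\|f\|_p\ge c\Lambda$: use H\"older's inequality if $q\le p$, and interpolate $L^q$ between $L^p$ and $L^r$ if $q>p$. Hence $G(f)\le C\int f^p$. The density of $C^\infty(M)$ in $H^{1,p}(M)$ completes the step. \bl\\

\n {\bf Final conclusions:} We begin with the positive statements. Theorem \ref{t2} with $\kappa=0$ gives, for small $v=\omega_n\rho^n$,
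\[
I_M(v)\ge I_0(v)\left(1-C\rho^2\max_M\big(\Sc_g+C\rho^2|\Rm_g|^2\big)_+\right).
\]
Thus (\ref{prof}) always holds with $m=2$, and it holds with $m=4$ if $\Sc_g\le0$. If $\Sc_g\le-\delta|\Rm_g|^s$ with $s>2$, it holds with $m=m(s)$, because
\[
\max_{z\ge0}\left(C\rho^2z^2-\delta z^s\right)\le C'\rho^{\frac{2s}{s-2}} .
\]
If $s=2$, it holds for every $m$. The third step now proves (i), the sufficiency in (ii), and (iii).

We turn to the negative statements. Given $x_0\in M$, define $\varrho(d)$ by $\omega_n\varrho(d)^n=|B(x_0,d)|$. Let $j(\varrho)$ be the derivative $\varrho'(d)$, viewed as a function of $\varrho$. If $f\in\F$ has small support, then $u=f(\varrho(d_g(x_0,\cdot)))$ has the same Lebesgue norms as $f$, and
\[
\int_M|\nabla u|^pdv_g=\int j(|x|)^p|\nabla f|^p .
\]
By Gray's formula \cite{Gr},
\begin{equation}\label{gray}
\frac{|B(x_0,d)|}{\omega_nd^n}=1-\frac{\Sc_g}{6(n+2)}d^2+\frac{8|\mathrm{Ric}_g|^2-3|\Rm_g|^2+5\,\Sc_g^2-18\,\mathrm{div}\nabla\Sc_g}{360(n+2)(n+4)}d^4+O(d^6),
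\end{equation}
with the curvatures evaluated at $x_0$.

Let $U$ be the Euclidean minimizer of Lemma \ref{l2}, so that $G(U)=A\int|\nabla U|^p=1$. For large $t$ we have $G(U_t)\ge1-Ct^{n-p}U(t)^p$. This follows from Lemma \ref{l1} if $r<p^*$, and from the explicit form of $U$ if $r=p^*$. Suppose that the optimal inequality is valid. Testing it with $f=U_t(\cdot/\varepsilon)$ and using (\ref{tr}), we find
\begin{equation}\label{test}
\int\big(1-j(\varepsilon|x|)^p\big)|\nabla U_t|^p\le Ct^{n-p}U(t)^p+C\varepsilon^p\int_{B_{2t}}U^p ,
\end{equation}
whenever $t$ is large and $\varepsilon t$ is small.

Let $m=2$ if $\Sc_g(x_0)>0$, and let $m=4$ if $g$ is Ricci-flat with $\Rm_g(x_0)\ne0$. In both cases (\ref{gray}) gives $j(\varrho)^p\le1-c\varrho^m$ for $\varrho\le\varrho_0$. Assume $p>m$ and $\sigma\ge m$, and put $y(t)=t^{m+n-p}U(t)^p$. With $\varepsilon=\varrho_0/(2t)$, inequality (\ref{test}) becomes
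\begin{equation}\label{mom}
\int_{B_t}|x|^m|\nabla U|^p\le Cy(t)+Ct^{m-p}\left(1+\int_1^{2t}\xi^{p-m-1}y(\xi)\,d\xi\right).
\end{equation}
If $\sigma>m$, then $y(t)\to0$ by Lemma \ref{l2}(b). If $\sigma=m$, then $y$ is bounded, so $\int|x|^m|\nabla U|^p<\infty$ by (\ref{mom}). In this case $m+n-p=\sigma+n-p>0$, and H\"older's inequality applied to $U(t)=\int_t^\infty|U'|$ gives
\[
y(t)\le C\int_{|x|>t}|x|^m|\nabla U|^p\to0 .
\]
In both cases the right-hand side of (\ref{mom}) tends to zero, which is absurd. This proves the necessity in (ii) and the first part of (iv). Non-flat Ricci-flat closed manifolds exist for all $n\ge4$, for instance the product of a K3 surface with a flat torus.

It remains to construct the metric on $T^n$. It will be close to a Kasner metric on a sequence of thin slabs. For $i\ge2$, let
\[
T_i=2^{i^2},\qquad\eta_i=T_i^{2-2s},\qquad J_i=[2^{-i},\tfrac32\,2^{-i}] .
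\]
Choose a smooth partition of unity $\chi_i$ on $(0,\frac38]$ with $\chi_i=1$ on $J_i$ and $|\chi_i^{(k)}|\le C_k2^{ik}$. Between $J_{i+1}$ and $J_i$ we require $\chi_i+\chi_{i+1}=1$ and $\chi_i'\ge0$. Put
\[
Z(z)=\sum_i\chi_i(z)\big(T_i+(1-\eta_i)z\big),\qquad V=1/Z .
\]
Between $J_{i+1}$ and $J_i$, and on $J_i$, we have $|V^{(k)}|\le C_k2^{3ik-i^2}$. So $V$ extends to a smooth odd function on $[-\frac38,\frac38]$. The monotonicity of the transitions and Jensen's inequality give $1-Z'\ge\sum\chi_i\eta_i\ge Z^{2-2s}$, that is,
\begin{equation}\label{ric}
V'+V^2\ge|V|^{2s}.
\end{equation}
Let $F$ be a smooth function on $\R/\mathbb Z$ with $F'=V$ on $[-\frac14,\frac14]$. Let $Q_z$, $z\in\R/\mathbb Z$, be a smooth loop of positive definite $2\times2$ matrices of determinant one, with $Q_z=\mathrm{Id}$ for $|z|\le\frac18$. On $T^n$ consider
\[
g=dz^2+e^{4F/3}\sum_{a,b=1}^2(Q_z)_{ab}\,dx_adx_b+e^{-2F/3}dx_3^2+dx_4^2+\dots+dx_{n-1}^2 .
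\]
For a metric $dz^2+g_z$ with flat slices and $L=\frac12g_z^{-1}g_z'$ depending only on $z$, one has $\Sc=-2\,\mathrm{tr}L'-\mathrm{tr}(L^2)-(\mathrm{tr}L)^2$. Here this gives
\[
\Sc_g=-2(F''+F'^2)-\tfrac14\,\mathrm{tr}\big((Q^{-1}Q')^2\big).
\]
Choose $Q$ with such large speed on $\frac14\le|z|\le\frac12$ that $\Sc_g<0$ there. By (\ref{ric}), $\Sc_g<0$ on the whole compact set $\frac18\le|z|\le\frac12$. For $|z|\le\frac18$, we have $\Sc_g=-2(V'+V^2)$ and $|\Rm_g|\le C(|\Sc_g|+V^2)$, so $|\Rm_g|^s\le C|\Sc_g|$ by (\ref{ric}). Hence $\Sc_g\le-\delta|\Rm_g|^s$ on $T^n$ for some $\delta>0$.

Let $x_0$ lie in the middle of the slab $\{z\in J_i\}$, with $i$ large. There $F'=1/Z$ and $Z'=1-\eta_i$. So the slab is locally homothetic, with a length factor comparable to $T_i$, to a neighborhood of $\zeta=1$ in the metric
\[
d\zeta^2+\sum_a\zeta^{2\alpha_a/(1-\eta)}dx_a^2,\qquad\eta=\eta_i,\qquad\alpha=\left(\tfrac23,\tfrac23,-\tfrac13,0,\dots,0\right).
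\]
This metric depends smoothly on $\eta$. For $\eta=0$ it is the Kasner metric, which is Ricci-flat and nowhere flat. So (\ref{gray}), with a remainder uniform in $\eta$, gives
\[
j(\varrho)^p\le1+CT_i^{-2s}\varrho^2-cT_i^{-4}\varrho^4\qquad\mbox{for }\varrho\le\ell_i=c\,2^{-i}.
\]
Suppose that $m(s)<m'<\min\{p,\sigma\}$ and that the optimal inequality is valid. By Lemma \ref{l2}(b), (\ref{tail}) and (\ref{tr}), the integral $\int|x|^2|\nabla U_t|^p$ is bounded as $t\to\infty$. Apply (\ref{test}) with $\varepsilon=KT_i^{2-s}$ and $t=\ell_i/(2\varepsilon)$, where $K$ is a large constant. Its right-hand side is at most $Ct^{-m'}$, so
\[
T_i^{-4}\varepsilon^4\left(c-CK^{-2}\right)\le C(\varepsilon/\ell_i)^{m'} .
\]
For fixed large $K$, the left-hand side is a positive multiple of $\varepsilon^{m(s)}$. Therefore $\ell_i^{m'}\le C\varepsilon^{m'-m(s)}$. This is false for large $i$, since $\ell_i=c\,2^{-i}$ and $\varepsilon=K2^{-(s-2)i^2}$. Part (iv) follows, and Theorem \ref{t1} is proved. \bl

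\end{document}
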